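# Level Repulsion for the Dirac Operator on Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the short-range level correlations of the Dirac operator on individual graphs, for the time-reversal symmetric vertex conditions of Bolte and Harrison. Suppose the graph is highly connected and no small connected subgraph contains two cycles. Then, for almost all spin rotations, the $m$-point correlation function is asymptotic at short distances to a positive multiple of $\prod_{i<j}|x_i-x_j|^4$, as in the Gaussian symplectic ensemble. In particular the level repulsion is exactly quartic. The result covers almost all regular graphs of large valency, and neither hypothesis can be dropped. On every fully connected graph with five or more vertices the repulsion exponent is at most $7/2$, whatever the spin rotations.

## 1 Introduction

Quantum graphs are a standard testing ground for the conjecture of Bohigas, Giannoni and Schmit, which relates the spectra of classically chaotic systems to random matrices [3, 4]. With half-integer spin and time-reversal symmetry the relevant ensemble is the Gaussian symplectic ensemble (GSE), whose most distinctive feature is quartic level repulsion. Bolte and Harrison [1] constructed Dirac operators on graphs with this symmetry. They observed GSE spacings numerically and obtained the slope of the GSE form factor in the diagonal approximation.

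Further orders of the form factor were found in [2], and field-theoretic arguments for universality on graphs were given in [5, 6]. These methods are not rigorous. Maltsev and Osman [7] recently proved random matrix behaviour of the variance of linear statistics for ensembles of spinless graphs, on scales far above the mean spacing. Local universality has been proved for adjacency matrices of random regular graphs [8], but this does not concern metric graphs. For a fixed metric graph, Barra and Gaspard [9] expressed the spacing distribution as an integral on a torus and connected small spacings with degenerate levels; see also [10, 11]. Harrison and Winn [12] found linear repulsion for large Dirac rose graphs, so symmetry alone does not fix the exponent. We know of no proof of quartic repulsion for the model of [1].

Our aim is to give such a proof, for each graph in a large class and without averaging over lengths or spin rotations. We obtain the GSE law for clusters of any number of levels. We also show that the law fails on fully connected graphs with at least five vertices, although their classical dynamics is mixing.

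The expected exponents come from the codimension count of von Neumann and Wigner [13]. The difficulty is that a graph has only four parameters per bond, and its eigenfunctions can be scarred on subgraphs [16, 17]. We therefore prove a quantitative form of Arnold's transversality hypothesis [14, 15], with an exceptional set small enough to be neglected.

Section 2 fixes terminology and section 3 puts the quantisation condition into hermitian form. Section 4 states the two theorems. Section 5 contains the estimates on approximate eigenspinors, from which we derive the GSE law in section 6. The counterexamples are in section 7.

## 2 Graphs

Let $\Gamma$ be a connected graph with $V$ vertices and $B$ bonds, without loops or multiple bonds. The valency of $v$ is $d_v$. A bond $e$ runs from $o(e)$ to $t(e)$ and has length $L_e$. The lengths are assumed linearly independent over $\mathbb Q$, and $L=\sum_eL_e$.

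The graph is *$J$-connected* if $V>J$ and no set of fewer than $J$ vertices separates it. We write $\ell(\Gamma)$ for the least number of bonds in a connected subgraph with more bonds than vertices. For fixed $d\ge3$ and $\ell_0$, a random $d$-regular graph is $d$-connected and has $\ell(\Gamma)>\ell_0$ with probability tending to one as $V\to\infty$ [21].

Removing a set $\Sigma$ of vertices cuts the metric graph into connected *pieces*. An open bond with both ends in $\Sigma$ counts as one piece.

The graph is fixed throughout. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$, and those called $c$ or $C$, may depend on it. They never depend on the small parameters $s,\delta,\eta,\varepsilon,\rho$.

## 3 The Dirac operator on graphs

### 3.1 Vertex conditions

In [1] both two and four component spinors lead to the vertex transition matrices

$$\mathbb T^{(v)}=U^{(v)}\big(X^{(v)}\otimes 1_2\big)\big(U^{(v)}\big)^{-1},\qquad X^{(v)}_{ee'}=\frac{1+e^{i\omega_v}}{d_v}-\delta_{ee'},$$

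where $U^{(v)}$ is block diagonal with blocks $u_{v,e}\in \mathrm{SU}(2)$. We fix any $\omega_v\ne\pi$. Neumann conditions correspond to $\omega_v=0$. The rotations enter the spectrum only through $w_e=u_{t(e),e}^{-1}u_{o(e),e}$.

The bond scattering matrix $\mathbb S(\theta,w)$ is a unitary $4B\times4B$ matrix in which each bond carries the phase $e^{i\theta_e}$. The wave numbers solve $\det(1-\mathbb S)=0$ with $\theta_e=kL_e$.

We identify $\mathbb C^2$ with the quaternions $\mathbb H$. Then $\mathrm{SU}(2)$ acts by unit quaternions on the left, and scalars act on the right. From now on dimensions, ranks and singular values are quaternionic, so each Kramers pair is counted once.

Write the incoming and outgoing amplitudes at the end of $e$ at $v$ as $\frac12(f_v\pm g_{v,e}i)$. The transition matrix says that $f_v$ does not depend on $e$ and that

$$\sum_{e\ni v}g_{v,e}=\lambda_vf_v,\qquad \lambda_v=-d_v\tan(\omega_v/2).\tag{3.1}$$

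Let $\mathcal L\cong\mathbb H^{2B}$ be the space of data $z=(f,g)$ obeying (3.1). Define $A(\theta,w):\mathcal L\to\mathbb H^{2B}$ by

$$(Az)_e=\begin{pmatrix}f_t\\-g_{t,e}\end{pmatrix}-w_e\begin{pmatrix}\cos\theta_e&\sin\theta_e\\-\sin\theta_e&\cos\theta_e\end{pmatrix}\begin{pmatrix}f_o\\g_{o,e}\end{pmatrix},\tag{3.2}$$

where $o=o(e)$ and $t=t(e)$. If $(Az)_e=(r,r')$, then $r\mp r'i$ are the two components of $1-\mathbb S$ on that bond, up to a factor 2 and unitary factors. Hence the product $P$ of the singular values of $A$ satisfies $P^2\asymp|\det(1-\mathbb S)|$.

**Lemma 1.** *For $a>0$, the set of $\theta$ in the torus with $P\le a$ has measure $\lesssim a^{2/5}$, uniformly in $w$.*

*Proof.* The determinant of $1-\mathbb S$ is a polynomial of degree at most four in each $e^{i\theta_e}$, with constant term one. The integrals $\int_0^{2\pi}|1-\zeta e^{i\theta}|^{-4/5}d\theta$ are bounded uniformly in $\zeta\in\mathbb C$. Factorising and using Hölder's inequality, every polynomial $p$ of degree at most four therefore has $\int|p(e^{i\theta})|^{-1/5}d\theta\le C|p(0)|^{-1/5}$. Applying this to each variable in turn gives $\int P^{-2/5}d\theta\lesssim1$. ∎

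### 3.2 A hermitian quantisation condition

Represent the phases in the cube $Q=[\pi/2,7\pi/2]^B$, and put $\varphi_e=\theta_e/4$, so that $\sin\varphi_e$ is bounded below. Divide each bond into four by nodes $e_0=o,e_1,e_2,e_3,e_4=t$. There are $n=V+3B$ nodes in total. Define a hermitian matrix $H(\theta,w)$ on $\mathbb H^n$ by

$$\psi^*H\psi=\sum_e\sum_{j=1}^4\frac{2\operatorname{Re}(\bar\psi_{e_j}w_{e,j}\psi_{e_{j-1}})-\cos\varphi_e\,(|\psi_{e_j}|^2+|\psi_{e_{j-1}}|^2)}{\sin\varphi_e}-\sum_v\lambda_v|\psi_v|^2,$$

where $w_{e,4}=w_e$ and the other $w_{e,j}$ equal one.

Interpolate $\psi$ by solutions of $\psi''=-\psi$. Then $H\psi$ lists the jumps of the derivative at the new nodes and the errors in (3.1) at the vertices. The vector $\psi$ is determined by its data $(f,g)$ and the jumps at the nodes $e_1$. Given those jumps, the jumps at $e_2,e_3$ and the expression (3.2) determine each other, by a matrix of determinant $\pm\sin\varphi_e$. Correcting one $g_{v,e}$ at each vertex so that (3.1) holds, we obtain

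$$E_1HE_2=A\oplus1_{V+B},\tag{3.3}$$

with $E_1^{\pm1},E_2^{\pm1}$ bounded. In particular each $\psi$ gives a $z\in\mathcal L$ with

$$f_v=\psi_v,\qquad\|Az\|\lesssim\|H\psi\|,\qquad\|\psi\|\lesssim\|z\|+\|H\psi\|.\tag{3.4}$$

We write $\sigma_1\le\sigma_2\le\cdots$ for the moduli of the eigenvalues of $H$.

Let $\xi=(\theta,w)$ range over $\mathcal X=Q\times\mathrm{SU}(2)^B$, of dimension $D=4B$. The product of Lebesgue and Haar measure is denoted by $\operatorname{vol}$, and Lebesgue measure at fixed $w$ by $\operatorname{vol}_\theta$. In the coordinates $(\cos\varphi_e,\sin\varphi_e,w_e)$ both $A$ and $H$ are semialgebraic. We use two known facts.

**(S1)** [18, chapter 5] Let $Z$ be a semialgebraic set of real dimension at most $d$, and let $r\le\rho$. The part of $Z$ in a ball of radius $\rho$ has $d$-dimensional measure at most $C\rho^d$ and is covered by $C(\rho/r)^d$ balls of radius $r$. The constant depends only on the ambient dimension and on the number and degrees of the defining polynomials.

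**(S2)** [19] The volumes of a bounded globally subanalytic family of sets are given by a polynomial in globally subanalytic functions and their logarithms. Consequently, if $v(s)$ is the volume of such a one-parameter family and $\kappa$ is an integer, then $s^{-\kappa}v(s)$ has a limit in $[0,\infty]$ as $s\downarrow0$.

## 4 Energy level statistics

Let $k_1\le k_2\le\cdots$ be the positive wave numbers, with Kramers' degeneracy removed. The levels $x_j=Lk_j/\pi$ have mean spacing one. The $m$-point correlation measure $R_m$ is defined for continuous, compactly supported $\Phi$ by

$$\int\Phi\,dR_m=\lim_{\Lambda\to\infty}\frac1\Lambda\int_0^\Lambda\sum_{j_1,\dots,j_m\text{ distinct}}\Phi(x_{j_1}-x,\dots,x_{j_m}-x)\,dx.$$

The integrated spacing distribution $I(s)$ is the lower density of the indices $j$ with $x_{j+1}-x_j\le s$. Quartic repulsion means $I(s)\asymp s^5$. Finally,

$$\kappa_m=m(2m-1)$$

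is the real dimension of the space $\mathrm{Herm}_m$ of hermitian $m\times m$ quaternion matrices.

**Theorem 1.** *For each $m\ge2$ there is an integer $J_m$ with the following property. Let $\Gamma$ be $J_m$-connected with $\ell(\Gamma)>4\kappa_m$, and fix $\omega_v\neq\pi$. For Haar almost every $w$ and all rationally independent lengths there is a constant $0<c_m<\infty$ such that*

$$\lim_{s\downarrow0}s^{-\kappa_m}\int\Phi(x/s)\,R_m(dx)=c_m\int_{\mathbb R^m}\Phi(x)\prod_{i<j}|x_i-x_j|^4\,dx\tag{4.1}$$

*for every continuous $\Phi$ of compact support. For $m=2$ we also have $I(s)\sim c_2s^5/5$, and the same is true of the upper density.*

Equation (4.1) is the short-distance form of the GSE correlation functions [22]. By section 2 it applies to asymptotically almost every $d$-regular graph with $d\ge J_m$.

**Theorem 2.** *For all $w$, all $\omega_v\ne\pi$ and all rationally independent lengths, the following hold for small $s$.*

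*(a) If removing $\Sigma$ leaves at least $|\Sigma|+m$ pieces, then $R_m([-s,s]^m)\gtrsim s^{|\Sigma|+m}$. For $m=2$ this gives $I(s)\gtrsim s^{|\Sigma|+1}$.*

*(b) If some bond of $\Gamma$ lies in three triangles, then $I(s)\gtrsim s^{9/2}$.*

Both proofs start from the torus average of [9, 10]. Put $l_e=\pi L_e/L$. Let $t_j(\theta)$ be the values of $t$ for which $A(\theta+tl,w)$ is singular, repeated according to the nullity, and set

$$G_s(\theta)=\sum_{j_1,\dots,j_m\text{ distinct}}\Phi(t_{j_1}/s,\dots,t_{j_m}/s).$$

The $\varphi_e$-derivative of each $2\times2$ block of $H$ has eigenvalues $(1\pm\cos\varphi_e)^{-1}\ge\frac12$. So the eigenvalues of $H(\theta+tl,w)$ increase with $t$, at speeds between two positive constants. It follows that $G_s$ is continuous and uniformly bounded for small $s$. Moreover, for $\theta$ in a compact subset of the interior of $Q$,

$$\sigma_m\le cs\ \Longrightarrow\ \text{at least $m$ of the $t_j$ lie in }[-s,s]\ \Longrightarrow\ \sigma_m\le Cs.\tag{4.2}$$

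Weyl's equidistribution theorem shows that $R_m$ exists and that

$$\int\Phi(x/s)\,R_m(dx)=\int_Q\varpi(\theta)\,G_s(\theta)\,d\theta.\tag{4.3}$$

Here $\varpi\ge0$ is continuous and supported in the interior of $Q$. It is positive on $[\pi,3\pi]^B$, and its translates by $2\pi\mathbb Z^B$ sum to $(2\pi)^{-B}$.

## 5 Approximate eigenspinors

For $\psi\in\mathbb H^n$ let $|\psi|_V$ be the maximum of $|\psi_v|$ over the original vertices.

### 5.1 Small values at many vertices

**Lemma 2.** *Let $\Gamma$ be $J$-connected. Let $\mathcal A_\eta$ be the set of $\xi$ for which some $\psi$ has $|\psi|_V=1$, $\|H\psi\|\le\eta$, and $|\psi_v|\le\eta$ at $J$ or more vertices. Then $\operatorname{vol}\mathcal A_\eta\lesssim\eta^{J/12}$.*

*Proof.* Put $a=\eta^{5J/22}$. By Lemma 1 we may discard the set $\{P<a\}$, which has volume $\lesssim\eta^{J/11}$.

For $y\in\mathbb H^{2B}$ let $z(\xi,y)=\eta A(\xi)^{-1}y$. Let $\Omega$ be the set of pairs $(\xi,y)$ such that $P\ge a$, $\|y\|\le C$, and $z(\xi,y)$ has $|f_v|\ge\frac12$ at some vertex and $|f_v|\le2\eta$ at $J$ or more vertices. If $\xi\in\mathcal A_\eta$, every point within $\eta$ of the vector $z$ in (3.4) has these properties. The corresponding $y$ fill a volume $\asymp P^4$. Thus

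$$\operatorname{vol}(\mathcal A_\eta\cap\{P\ge a\})\lesssim a^{-4}\operatorname{vol}\Omega.\tag{5.1}$$

Divide $\Omega$ into classes on which

$$r_v\le\eta+|f_v|<2r_v,\qquad h_e\le\eta+|(f_o,g_{o,e})|<2h_e,$$

with dyadic numbers $r_v,h_e$. As $\|z\|\lesssim\eta/a$, there are $O(|\log\eta|^{V+B})$ classes.

Fix a class. Since $\|Az\|\lesssim\eta$, the data at both ends of $e$ are $O(h_e)$. Let $\mu_v=\max_{e\ni v}h_e$, attained at $e(v)$. The quantities $f_v/r_v$ and $g_{v,e}/h_e$ with $e\ne e(v)$ form coordinates $Nz$ on $\mathcal L$. They are bounded on the class, and

$$\operatorname{Det}N\asymp\prod_v\frac{\mu_v}{r_v}\prod_eh_e^{-2}.$$

Here $\operatorname{Det}$ denotes the product of singular values, which is multiplicative.

The differential of $Nz(\xi,y)$ is $NA^{-1}(\eta\,dy-(dA)z)$. For each bond we choose two tangent vectors of bounded length whose images under $\eta\,dy-(dA)z$ lie in the block $e$ and have $\operatorname{Det}\gtrsim h_e^2$.

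If $|(f_o,g_{o,e})|\le\eta$, two coordinate directions of $y$ will do. Otherwise let $(p,p')$ be the vector subtracted in (3.2). Choose a unit imaginary quaternion $q$ with $\operatorname{Re}(\bar p'qp)=0$. The variations $d\theta_e=1$, $dw_e=\pm qw_e$ give the vectors

$$\begin{pmatrix}1\\ \pm q\end{pmatrix}(p'\pm qp).$$

These are orthogonal over $\mathbb H$, and each has squared length $2(|p|^2+|p'|^2)\gtrsim h_e^2$.

The images of the $2B$ chosen vectors under $d(Nz)$ therefore have $\operatorname{Det}\gtrsim P^{-1}\prod_v\mu_v/r_v$. The real $2B$-dimensional volume they span is at least as large, because the distance of a vector from a real span is at least its distance from the quaternionic span. The graph of $Nz$ over the class is a bounded semialgebraic set of bounded complexity, so its area is bounded by (S1). As $P\lesssim1$, the area formula shows that the class has volume

$$\lesssim\prod_vr_v/\mu_v.$$

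Let $r_v^+$ be the largest $r_u$ among $v$ and its neighbours. Then $r_v^+\lesssim\mu_v$. For $3\eta<\lambda<\frac14$, the set $\{v:r_v<\lambda\}$ has at least $J$ elements and is not the whole vertex set. Those of its elements that have a neighbour outside it either exhaust it or separate $\Gamma$. In both cases there are at least $J$ of them. Hence

$$\sum_v\log\frac{r_v^+}{r_v}=\int_0^\infty\#\{v:r_v<\lambda\le r_v^+\}\frac{d\lambda}\lambda\ge J\log\frac1{12\eta}.$$

Each class thus has volume $\lesssim\eta^J$, and (5.1) is $\lesssim\eta^{J/11}|\log\eta|^{V+B}$. ∎

### 5.2 Scars

An eigenspinor may be large on some bonds while it is small at every vertex. Let $W_\tau\subset\mathcal X$ be the set on which the product $h$ of the rotations round any cycle satisfies $|\operatorname{Im}h|\ge\tau$. These sets exhaust $\mathcal X$ up to a null set as $\tau\downarrow0$. Constants may now depend on $\tau$.

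**Lemma 3.** *Let $0<\varepsilon<1$. On $W_\tau$, outside a set of volume $\lesssim\varepsilon^{\ell(\Gamma)}$, every $\psi$ satisfies*

$$\|\psi\|\lesssim\varepsilon^{-1}\big(|\psi|_V+\|H\psi\|\big).\tag{5.2}$$

*Proof.* Call a bond resonant if $|\sin\theta_e|\le\varepsilon$. Outside a set of the stated volume, each component of the resonant subgraph contains at most one cycle. Let $\mu$ be the right side of (5.2), and take $z$ from (3.4).

On a non-resonant bond, (3.2) gives $g_{o,e},g_{t,e}=O(\mu)$. On every bond it gives

$$g_{t,e}=-w_eg_{o,e}\cos\theta_e+O(\mu),\qquad g_{o,e}=-w_e^{-1}g_{t,e}\cos\theta_e+O(\mu).$$

Together with (3.1), this lets us remove leaves of the resonant subgraph one at a time, with $g=O(\mu)$ on each removed bond. Only disjoint cycles remain. Going once round a cycle gives $(1-\alpha h)g=O(\mu)$ with $\alpha$ real. Since $|1-\alpha h|\ge|\operatorname{Im}h|\ge\tau$, all $g_{v,e}$ are $O(\mu)$. ∎

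### 5.3 Transversality

Fix $m$ and write $\kappa=\kappa_m$. Let $b(\xi)$ be the least singular value of the real-linear map

$$\mathrm{Herm}_n\ni T\longmapsto\big(2HT,\ \nabla_w\operatorname{Re}\operatorname{tr}(TH)\big),$$

taken with Hilbert–Schmidt norms. The function $b$ is Lipschitz and semialgebraic. It is positive precisely when variations of $w$ produce all hermitian forms on $\ker H$, which is Arnold's condition [14, 15].

**Proposition 4.** *There is a number $J_m$ such that, if $\Gamma$ is $J_m$-connected and $\ell(\Gamma)>4\kappa$, then*

$$\operatorname{vol}(\{b\le\delta\}\cap W_\tau)\lesssim\delta^{2\kappa+1/4}.$$

*Proof.* Set

$$\gamma=\frac1{4(4\kappa+1)},\qquad\varepsilon=\delta^{1/2-\gamma},\qquad\eta=\delta^{\gamma/4}.$$

Choose integers $p,J$ with $2\gamma p/5\ge2\kappa+1$ and $\gamma J/48\ge2\kappa+1$, and require $J_m\ge J$. We discard three sets, each of volume $\lesssim\delta^{2\kappa+1/4}$:

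- the exceptional set of Lemma 3;
- the set $\mathcal A_\eta$;
- the set $\{\sigma_{p+1}\le\delta^\gamma\}$, on which $P\lesssim\delta^{\gamma p}$ by (3.3), so that Lemma 1 applies.

At a remaining point with $b\le\delta$ there is a hermitian $T$ of operator norm one for which $HT$ and $\nabla_w\operatorname{Re}\operatorname{tr}(TH)$ are $O(\delta)$. We show that $T$ nearly determines most of the $w_e$, and then count the possible $T$.

*Most entries of $T$ are not too small.* Take a unit vector with $T\psi=\pm\psi$. Then $\|H\psi\|\lesssim\delta$, so $|\psi|_V\gtrsim\varepsilon$ by (5.2). Because $\xi\notin\mathcal A_\eta$, we have $|\psi_v|\gtrsim\varepsilon\eta$ at all but fewer than $J$ vertices.

For such a vertex $v$, the column $\chi=T_{\cdot v}$ satisfies $\|\chi\|\ge|\psi^*\chi|=|\psi_v|$ and $\|H\chi\|\lesssim\delta$. By (5.2), $|\chi|_V\gtrsim\varepsilon^2\eta=\delta^{1-7\gamma/4}$. Hence $\|H\chi\|\le\eta|\chi|_V$, and we may use $\xi\notin\mathcal A_\eta$ again. It gives $|T_{uv}|\gtrsim\varepsilon^2\eta^2$ for all but fewer than $J$ vertices $u$. So on at least $B-2JV$ bonds,

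$$|T_{o(e)t(e)}|\gtrsim\delta^{1-3\gamma/2}.\tag{5.3}$$

*These entries fix the rotations.* Under $dw_e=qw_e$, the derivative of $\operatorname{Re}\operatorname{tr}(TH)$ is $2\operatorname{Re}(qw_eT_{e_3t})/\sin\varphi_e$. Therefore $\operatorname{Im}(w_eT_{e_3t})=O(\delta)$. Now use the rows $e_3,e_2,e_1$ of $HT=O(\delta)$ in the column $t$. They express $T_{ot}$, up to $O(\delta)$, as a bounded real combination of $T_{e_3t}$ and $w_e^{-1}T_{tt}$. Since $T_{tt}$ is real,

$$\operatorname{Im}(w_eT_{o(e)t(e)})=O(\delta).\tag{5.4}$$

*There are few choices for $T$.* Let $\Pi$ be the spectral projection of $H$ for $[-\delta^\gamma,\delta^\gamma]$. Its rank is at most $p$, and $\|T-\Pi T\|\lesssim\delta^{1-\gamma}$. Bounded $V\times V$ quaternion matrices of rank at most $p$ are products of bounded $V\times p$ and $p\times V$ matrices, so they have a $\delta$-net with $O(\delta^{-8pV})$ elements.

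Some element $T'$ of this net satisfies (5.3) on at least $B-2JV$ bonds, and satisfies (5.4) with error $O(\delta^{1-\gamma})$. For given $T'$ this confines each of those $w_e$ to within $O(\delta^{\gamma/2})$ of two points of $\mathrm{SU}(2)$, a set of Haar measure $O(\delta^{3\gamma/2})$. The remaining part of $\{b\le\delta\}\cap W_\tau$ therefore has volume

$$\lesssim\delta^{\frac{3\gamma}2(B-2JV)-8pV}.$$

As $B\ge J_mV/2$, it suffices to take $\frac{3\gamma}2(J_m/2-2J)\ge8p+2\kappa+1$. This condition involves only $m$. ∎

## 6 Level crossings

We assume the hypotheses of Theorem 1, enlarging $J_m$ so that $J_m\ge2^{4m}$.

### 6.1 The neighbourhood of the crossings

At fixed $\theta$ consider the map

$$(Y,w')\longmapsto(1+Y)^*H(\theta,w')(1+Y)\in\mathrm{Herm}_n,$$

where $Y$ is an arbitrary $n\times n$ quaternion matrix. The adjoint of its differential at $(0,w)$ is the map defining $b$, and its second derivatives are locally bounded, uniformly in $\xi$. This has two consequences.

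First, on $\{b>0\}$ the map $w\mapsto H$ is transversal to the manifold of matrices of nullity $j$, which has codimension $\kappa_j$. So the semialgebraic set

$$Z_j=\{b>0,\ \dim\ker H\ge j\}$$

has codimension at least $\kappa_j$.

Second, by Newton's method every hermitian matrix at distance $s\le cb^2$ from $H(\xi)$ is attained, with $\|Y\|+|w'-w|\lesssim s/b$. Apply this to $H(\xi)$ with its $j$ eigenvalues of smallest modulus replaced by zero. For $c$ small, $1+Y$ is invertible and $b$ stays positive at the new point. Thus

$$\sigma_j(\xi)\le s\le c\,b(\xi)^2\quad\Longrightarrow\quad\operatorname{dist}(\xi,Z_j)\lesssim s/b(\xi).\tag{6.1}$$

By (S1), for $r\le\rho$,

$$\operatorname{vol}\{\xi\text{ in a given ball of radius }\rho:\ \operatorname{dist}(\xi,Z_m)\le r\}\lesssim(r/\rho)^\kappa\rho^D.\tag{6.2}$$

We can now show that irregular crossings are negligible. Put

$$\mathcal E_\delta=\{b\le\delta\}\cup\{\sigma_{m+1}\le\delta\}.$$

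**Lemma 5.** *The limit*

$$h(w,\delta)=\lim_{s\downarrow0}s^{-\kappa}\operatorname{vol}_\theta(\{\sigma_m\le s\}\cap\mathcal E_\delta)$$

*exists in $[0,\infty]$, and for almost every $w$ it tends to zero as $\delta\downarrow0$.*

*Proof.* The limit exists by (S2). We first estimate the average over $w$, working within $W_\tau$.

Take a maximal $\rho$-separated subset of $\{b\le2\rho\}\cap W_\tau$. For small $\rho$, the balls of radius $\rho/2$ about its points are disjoint and lie in $\{b\le C\rho\}\cap W_{\tau/2}$. By Proposition 4 there are $O(\rho^{2\kappa+1/4-D})$ of them. If $\rho\ge C\sqrt s$, then (6.1) and (6.2) with $r\asymp s/\rho$ give

$$\operatorname{vol}(\{\sigma_m\le s,\ \rho<b\le2\rho\}\cap W_\tau)\lesssim(s/\rho^2)^\kappa\rho^{2\kappa+1/4}=s^\kappa\rho^{1/4}.$$

The set $\{b\lesssim\sqrt s\}\cap W_\tau$ has volume $\lesssim s^{\kappa+1/8}$. Summing over dyadic $\rho$, for small $\delta_0$,

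$$\limsup_{s\downarrow0}s^{-\kappa}\operatorname{vol}(\{\sigma_m\le s,\ b\le\delta_0\}\cap W_\tau)\lesssim\delta_0^{1/4}.$$

Next fix $\delta_0$ and let $\delta\le c\delta_0^2$. By (6.1), the set $\{b>\delta_0,\ \sigma_{m+1}\le\delta\}$ lies within $O_{\delta_0}(\delta)$ of $Z_{m+1}$. Since $\kappa_{m+1}\ge\kappa+1$, it is covered by $O_{\delta_0}(\delta^{\kappa+1-D})$ balls of radius $\delta$. Applying (6.1) and (6.2) in each ball, its intersection with $\{\sigma_m\le s\}$ has volume $O_{\delta_0}(s^\kappa\delta)$ for small $s$.

Fatou's lemma now bounds the integral of $h(w,\delta)$ over the rotations allowed in $W_\tau$ by $C\delta_0^{1/4}+C_{\delta_0}\delta$. Let $\delta\downarrow0$ and then $\delta_0\downarrow0$. As $h$ is monotone in $\delta$ and $\tau$ is arbitrary, the claim follows. ∎

### 6.2 Existence of crossings

**Lemma 6.** *For almost every $w$, $\operatorname{vol}_\theta\{\theta\in[\pi,3\pi]^B:\sigma_m\le s\}\gtrsim s^\kappa$.*

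*Proof.* Since $\sigma_m$ is Lipschitz, it suffices to find a submanifold of the torus, of codimension $\kappa$, on which $A$ has nullity $m$.

By a theorem of Mader, a graph of average valency at least $2^{r-2}$ has the complete graph on $r$ vertices as a minor [20, section 7.2]. Take $r=4m$. Extend the branch sets to a partition of the vertices into connected sets, and merge them in groups of four. We obtain $m$ connected parts, each with at least three independent cycles, and at least sixteen bonds between any two parts.

Choose a spanning tree in each part. By changing the spinor basis at the vertices we may take $w_e=1$ on the trees. The other $w_e$ remain independent and Haar distributed. For $y\in\mathbb R^B$ define a hermitian matrix on $\mathbb H^V$ by

$$f^*K(y)f=\sum_ey_e|f_{t(e)}-w_ef_{o(e)}|^2.$$

Let $y^0$ be the indicator of the tree bonds. The kernel of $K(y^0)$ consists of the functions taking constant values $a_1,\dots,a_m$ on the parts. On this kernel $\partial K/\partial y_e$ is the form

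$$|1-w_e|^2|a_i|^2\quad\text{or}\quad|a_j-w_ea_i|^2,$$

according as $e$ lies in part $i$ or runs from part $i$ to part $j$.

For almost every $w$ these forms span $\mathrm{Herm}_m$, even if any one of them is omitted. Indeed, one non-tree bond within a part supplies its diagonal entry, and any four bonds between two parts supply the off-diagonal entry.

Near $y^0$ the points of nullity $m$ therefore form a transversally defined manifold of codimension $\kappa$. For a non-tree bond, $dy_e$ does not vanish on its tangent space at $y^0$, because the form of $e$ is a combination of the others. So the manifold contains a transversal point $y^1$ with no vanishing coordinate.

When all $\sin\theta_e\ne0$, eliminating $g$ identifies $\ker A$ with the kernel of the form

$$\sum_e\left[\frac{|f_t-w_ef_o|^2}{\sin\theta_e}-\tan\frac{\theta_e}2\,\big(|f_o|^2+|f_t|^2\big)\right]+\sum_v\lambda_v|f_v|^2.$$

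Put $\theta_e=\varepsilon/y_e$ and multiply by $\varepsilon$. As $\varepsilon\downarrow0$ the result converges to $K(y)$ in $C^1$ near $y^1$. The implicit function theorem gives the required submanifold for small fixed $\varepsilon$. ∎

### 6.3 Correlation functions

We now prove Theorem 1. By Sard's theorem, for almost every $w$ the map $\theta\mapsto H(\theta,w)$ is transversal to the matrices of nullity $m$ at all interior points where $b>0$. Fix such a $w$ for which Lemmas 5 and 6 also hold. None of these conditions involves the lengths.

Let $\chi_\delta(\theta)\in[0,1]$ be continuous, zero on $\mathcal E_{\delta/2}$ and one outside $\mathcal E_\delta$. By (4.2), inserting $\chi_\delta$ into (4.3) changes the integral by at most $C_\Phi h(w,\delta)s^\kappa+o(s^\kappa)$.

In the support of $\varpi\chi_\delta$, the zeros of $\sigma_m$ form a compact set of transversal points of nullity exactly $m$. Away from this set $G_s$ vanishes for small $s$. Near one of its points, split off the kernel of $H$ and let $M(\theta)\in\mathrm{Herm}_m$ be the Schur complement. It has the same nullity as $H$, and it is a submersion.

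The derivative $E=\partial_lM$ is positive definite near the point. We may therefore use $\widetilde M=E^{-1/2}ME^{-1/2}$ as $\kappa$ of the local coordinates. On the support of $G_s$ we have $\widetilde M=sY$ with $Y$ bounded, and for bounded $t$,

$$E(\theta)^{-1/2}M(\theta+stl)E(\theta)^{-1/2}=s(Y+t)+O(s^2).$$

So the $m$ numbers $t_j/s$ that contribute to $G_s$ converge to the eigenvalues of $-Y$. Lebesgue measure on $\mathrm{Herm}_m$ induces a multiple of $\prod_{i<j}|x_i-x_j|^4dx$ on the eigenvalues [22]. Dominated convergence and a partition of unity give

$$\lim_{s\downarrow0}s^{-\kappa}\int\varpi\chi_\delta G_s\,d\theta=c(\delta)\int\Phi(x)\prod_{i<j}|x_i-x_j|^4dx,$$

where $c(\delta)$ is finite and independent of $\Phi$.

Since $h(w,\delta)\to0$, the constants $c(\delta)$ converge to a finite $c_m$, and (4.1) holds. Lemma 6 and (4.2), applied to a non-negative $\Phi$ equal to one on a large cube, show that $c_m>0$.

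For $m=2$, take $\Phi=\phi_1(x_1)\phi_2(x_2-x_1)$, with $\int\phi_1=1$ and with $\phi_2$ approximating the indicator of $[-1,1]$ from above and below. The upper and lower densities of unordered pairs of levels at distance at most $s$ are then both asymptotic to $c_2s^5/5$. A pair that is not consecutive requires three levels within a distance $s$. Such pairs have upper density $\lesssim s^{-1}\operatorname{vol}_\theta\{\sigma_3\le Cs\}$, which is $o(s^5)$ by Lemma 5. This completes the proof of Theorem 1. ∎

## 7 Graphs with weaker repulsion

To prove Theorem 2 we construct approximate eigenspinors. Suppose that, for a set of phases of measure $\gtrsim s^a$, there is an $m$-dimensional subspace of $\mathcal L$ on which $\|Az\|\lesssim s\|z\|$. Then (3.3), (4.2) and (4.3) give $R_m([-s,s]^m)\gtrsim s^a$.

For $m=2$ it follows that $I(s)\gtrsim s^{a-1}$. Indeed, the set of $x$ for which $[x-s,x+s]$ contains two levels has lower density $\gtrsim s^a$, and each spacing below $2s$ accounts for an interval of length at most $2s$.

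### 7.1 Separating sets

Select $|\Sigma|+m$ pieces and impose $f=0$ where they meet $\Sigma$. Each piece then has its own unitary bond scattering matrix. Adding $t$ to all its phases multiplies that matrix by $e^{it}$. Hence it has an eigenphase in $[-s,s]$ with probability at least $s/\pi$. These events are independent, since the pieces have no bond in common.

When all of them occur, the eigenvectors give $|\Sigma|+m$ sets of data with disjoint supports. Each satisfies the bond equations up to a relative error $O(s)$, and satisfies (3.1) outside $\Sigma$. Imposing (3.1) on $\Sigma$ is a system of $|\Sigma|$ linear equations, which leaves a subspace of dimension at least $m$. This proves Theorem 2(a). ∎

For example, three branches meeting at a cut vertex give $I(s)\gtrsim s^2$, however large $\ell(\Gamma)$ may be. So the connectivity hypothesis in Theorem 1 cannot be omitted.

### 7.2 Fully connected graphs

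Let the bond $uv$ have common neighbours $v_1,v_2,v_3$. Orient $uv$ from $u$ to $v$, and orient $uv_i$ and $vv_i$ towards $v_i$. Write $\alpha_i=\theta_{uv_i}$ and $\beta_i=\theta_{vv_i}$. Modulo $2\pi$, we require

$$|\theta_{uv}|\le s,\qquad|\alpha_i|\le\sqrt s,\qquad|\alpha_i+\beta_i|\le s\qquad(i=1,2,3).\tag{7.1}$$

This set of seven phases has measure $\asymp s\cdot s^{3/2}\cdot s^3=s^{11/2}$.

On the remaining bonds, consider the boundary value problem with $f$ prescribed at the five chosen vertices. As in section 7.1, its homogeneous version is described by a unitary matrix that is multiplied by $e^{it}$ under a common shift of the phases. The problem is thus uniquely solvable for almost all phases. We restrict these phases to a fixed set of positive measure on which the solution operator is bounded.

Given $a=(a_0,a_1,a_2,a_3)\in\mathbb H^4$, we build data in four steps.

1. Put $f_u=f_v=0$, $g_{u,uv}=a_0$ and $g_{v,uv}=-w_{uv}a_0\cos\theta_{uv}$. The error on the bond $uv$ is $O(s|a|)$.

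2. Put $g_{u,uv_i}=a_i$ and solve exactly along $uv_i$. With $a_i'=w_{uv_i}a_i$, this gives $f_{v_i}=a_i'\sin\alpha_i$ and $g_{v_i,uv_i}=-a_i'\cos\alpha_i$.

3. Solve exactly on the remaining bonds with these vertex values. The solution is $O(\sqrt s\,|a|)$. Condition (3.1) at $v_i$ then defines
$$g_{v_i,vv_i}=a_i'\cos\alpha_i+O(\sqrt s\,|a|).$$

4. Choose $g_{v,vv_i}$ so that the second component of (3.2) vanishes on $vv_i$. The first component is
$$f_{v_i}+g_{v_i,vv_i}\tan\beta_i=a_i'\,\frac{\sin(\alpha_i+\beta_i)}{\cos\beta_i}+O(s|a|)=O(s|a|).$$

The resulting $z$ is linear in $a$, has $\|z\|\ge|a|$, and satisfies every bond equation up to $O(s|a|)$. Only the two conditions (3.1) at $u$ and $v$ remain, and they leave a space of dimension at least two. Hence $I(s)\gtrsim s^{9/2}$, which proves Theorem 2(b). ∎

The half-integer exponent arises because each path $uv_iv$ carries a standing wave with a node within $\sqrt s$ of $v_i$. The rest of the graph affects that wave only at second order, that is, at order $s$.

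Theorem 2(b) applies to every fully connected graph with $V\ge5$, so the hypothesis on $\ell(\Gamma)$ cannot be omitted either. For three levels the discrepancy on these graphs is larger. Removing four vertices leaves seven pieces, so $R_3([-s,s]^3)\gtrsim s^7$, whereas the GSE gives $s^{15}$.

Both theorems concern the limit $s\downarrow0$ on a fixed graph. They neither prove nor contradict convergence to the GSE at fixed $s$ as $B\to\infty$. Our values of $J_m$ are large and have not been optimised, and we have not shown that the exponent $7/2$ is attained. The Neumann example computed in [1], the fully connected square, satisfies the hypotheses of neither Theorem 1 nor Theorem 2(b), and its exponent remains open.
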